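\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\Te}{\Theta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\varepsilon}
\newcommand{\oo}{\omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ca}{\operatorname{Ca}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{The extremal polynomial and the modified $K$-energy\\
on projective bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

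\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler metric is extremal, in the sense of Calabi \cite{Ca}, if its scalar
curvature is a Killing potential. Tian \cite{T} proposed that existence should
be detected by properness of an energy, which for extremal metrics is the
modified $K$-energy of Guan \cite{G2} and Simanca \cite{Si}. On an admissible
bundle $M=\PP(\cO\oplus\cL)\to S$, Apostolov, Calderbank, Gauduchon and
T{\o}nnesen-Friedman \cite{ACGT} reduced existence to the positivity of one
polynomial $F_\Om$. H.~Li \cite{Li} allowed a cone angle $2\pi\ka$ along the zero
and infinity sections, and proved that the sign of $F_\Om$ also governs the
energy functionals. This note gives short proofs of Li's three theorems, of
which Theorem~\ref{main} is the main one. Definitions are in Sections 2 and 4.
As in \cite{Li}, a conical admissible class $\Om=\Om(x,\ka)$ is identified with
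the set of admissible metrics in it, and all statements refer to these metrics.

Smooth extremal metrics can fail to exist in an admissible class
\cite{TF,ACGT}. Opening the cone angle always restores them.

\begin{theo}\label{angle}
For every admissible manifold and every parameter $x$ there is $\ka_0\ge0$ such
that $\Om(x,\ka)$, $\ka>0$, contains an extremal metric if and only if
$\ka>\ka_0$.
\end{theo}

Li \cite[Theorem 1.1]{Li} obtains existence for large $\ka$ when an auxiliary
polynomial $G_x$ is positive, and suggests that this hypothesis may always hold.
We show that it does, by the root counting of Guan \cite{G1} and Hwang
\cite{Hw}. We turn to the energy functionals.

\begin{theo}[{\cite[Theorem 1.3]{Li}}]\label{main}
For a conical admissible class $\Om$ on an admissible manifold, the following are
equivalent:
\begin{enumerate}
\item[(1)] $\Om$ contains an extremal metric;
\item[(2)] $F_\Om>0$ on $(-1,1)$;
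\item[(3)] the modified $K$-energy $\mu$ is proper on $\Om$.
\end{enumerate}
When they hold, $\mu\ge\delta J-C$ for some $\delta,C>0$, where $J$ is Aubin's
functional.
\end{theo}

The equivalence of (1) and (2) comes from \cite{ACGT}. Li's proof that (2)
implies (3) follows Donaldson \cite{D} and Zhou--Zhu \cite{ZZ}. It establishes a
stability inequality for convex functions, compares $\mu$ with an auxiliary
convex functional by rescaling, and estimates $J$ through bounds on the supremum,
the gradient and the sublevel sets of the potential. The converse uses two
constructions of concentrating potentials. Later coercivity theorems for toric
manifolds and toric fibrations \cite{Hi,Ju,DJ}, which are far more general in the
smooth case, also rest on the Donaldson--Zhou--Zhu argument.

We replace that argument by one pointwise inequality. An admissible metric is
given by a function $\Te$ on $[-1,1]$, and its volume induces a fixed probability
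measure $\nu=p\,dz/\!\int p\,dz$ there. Put
\begin{equation}\label{defs}
\Te_\Om=\frac{F_\Om}{p},\qquad b=(1-z^2)^2,\qquad
\la=\min_{(-1,1)}\frac{\Te_\Om}{b},\qquad
N(\Te)=\int\frac b\Te\,d\nu .
\end{equation}
The functional $N$ is comparable to $J$. Subtracting $\la N$ from $\mu$ has the
effect of replacing $\Te_\Om$ by the nonnegative function $\Te_\Om-\la b$, and
then $t-\log t\ge1$ gives
\[
\mu\ge\la N-C .
\]
This holds whatever the sign of $\la$, and it is sharp up to a constant along the
explicit family $\Te_\Om+(\ee-\la)b$, on which $N\to\infty$ as $\ee\downarrow0$.
Both directions of the properness criterion follow at once, and so does the
criterion for a lower bound.

\begin{theo}[{\cite[Theorem 1.4]{Li}}]\label{semi}
For $\Om$ as in Theorem~\ref{main}, the following are equivalent:
\begin{enumerate}
\item[(1)] $\mu$ is bounded below on $\Om$;
\item[(2)] $F_\Om\ge0$ on $(-1,1)$;
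\item[(3)] the modified Calabi energy has infimum zero on $\Om$.
\end{enumerate}
If $F_\Om\ge0$ has $m$ distinct roots in $(-1,1)$, the corresponding level sets
of $z$ cut $M$ into $m+1$ parts. Each part carries an admissible extremal metric
with generalized cusps at these levels.
\end{theo}

Decompositions of this kind were studied on a ruled surface by Sz\'ekelyhidi
\cite{Sz}. The material of Section 2 and the formula for $\mu$ are from
\cite{ACGT,Li}, and the comparison of $J$ with the integral of the symplectic
potential is from \cite{ZZ,Li}. We include proofs of these facts, so that no
result of those papers is assumed. The inequality $t-\log t\ge1$ is already used
in \cite{Li} for the implication (2)$\Rightarrow$(1) of Theorem~\ref{semi}. What
we add is the shift by $\la b$, which lets this inequality prove properness and
also supplies the test metrics.

\section{Admissible K\"ahler metrics}

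Let $S$ be a compact complex manifold covered by a product of K\"ahler manifolds
$(S_i,g_i,\oo_i)$ of complex dimension $d_i$ and constant scalar curvature
$2d_is_i$, where the $\oo_i$ descend to $S$. Let $\cL\to S$ be a Hermitian
holomorphic line bundle. Write $M=\PP(\cO\oplus\cL)$ and $n=\dim_\CC M$, and let
$M^0$ be the complement of the zero and infinity sections. Denote by $I$ the
complex structure, by $K$ the generator of the circle action and by
$y:M^0\to\RR$ the logarithm of the fibre norm. With $d^cf=-df\circ I$, the form
$\theta=d^cy$ is a $\CC^*$-invariant connection form with $\theta(K)=1$. We call
$M$ \emph{admissible} if $d\theta=\sum\oo_i$.

Fix $x=(x_i)$ with $0<x_i<1$, and $\ka>0$. Set
\[
\cA(\ka)=\{\Te\in C^\infty[-1,1]:\ \Te>0\text{ on }(-1,1),\
\Te(\pm1)=0,\ \Te'(\pm1)=\mp2\ka\}.
\]
For $\Te\in\cA(\ka)$ the relation $y=\int_0^z dt/\Te(t)$ defines a function
$z:M^0\to(-1,1)$, and
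\begin{equation}\label{metric}
g=\sum_i\frac{1+x_iz}{x_i}\,g_i+\frac{dz^2}{\Te}+\Te\,\theta^2,\qquad
\oo=\sum_i\frac{1+x_iz}{x_i}\,\oo_i+dz\wedge\theta
\end{equation}
is a K\"ahler metric on $M^0$ with $K=I\nabla z$. These are the \emph{admissible
metrics} of the class $\Om=\Om(x,\ka)$. If $s$ is the distance along a fibre to
$z=\pm1$, then $s=\sqrt{2(1\mp z)/\ka}\,(1+O(1\mp z))$. So the fibre metric is
$ds^2+(\ka^2s^2+O(s^4))\theta^2$, a cone of angle $2\pi\ka$ and order $2$ in the
terminology of \cite{Li}. Put
\[
p=\prod_i(1+x_iz)^{d_i},\qquad R=\sum_i\frac{2d_is_ix_i}{1+x_iz},\qquad
\alpha=\int_{-1}^1p\,dz,\qquad d\nu=\frac{p\,dz}{\alpha}.
\]
The form $\oo^n$ is a constant multiple of
$p\,\bigwedge_i\oo_i^{d_i}\wedge dz\wedge\theta$. Hence the volume
$V=\int_M\oo^n$ is independent of $\Te$, and
\begin{equation}\label{push}
\frac1V\int_Mf(z)\,\oo^n=\int f\,d\nu .
\end{equation}
Since $dz=\Te\,dy$, the Ricci form is $\sum\Ric(\oo_i)-\frac12dd^c\log(p\Te)$.
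The $\oo$-trace of $dd^cf(z)=d(\Te f'\theta)$ is $(p\Te f')'/p$, so the scalar
curvature is
\begin{equation}\label{scal}
S_g=R-\frac{(p\Te)''}{p}.
\end{equation}

\begin{defi}\label{poly}
The \emph{extremal polynomial} $F_\Om$ is the solution of
\[
F_\Om''=(R+\ell)\,p,\qquad F_\Om(\pm1)=0,\qquad F_\Om'(\pm1)=\mp2\ka\,p(\pm1),
\]
where $\ell$ is an unknown affine function of $z$.
\end{defi}

For each $\ell$ the conditions at $-1$ determine a polynomial solution. The
conditions at $1$ then prescribe $\int\ell\,d\nu$ and $\int z\ell\,d\nu$, and
these determine $\ell$. Thus $F_\Om$ exists, is unique, and depends linearly on
the pair $((s_i),\ka)$.

\begin{lem}\label{perp}
Let $\Te\in\cA(\ka)$ and $q=F_\Om-p\Te$. The component of $S_g$ which is
$L^2$-orthogonal to the Killing potentials is $S_g^\perp=q''/p$. In particular,
$g$ is extremal if and only if $p\Te=F_\Om$.
\end{lem}

\begin{proof}
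Both $q$ and $q'$ vanish at $\pm1$, so
\begin{equation}\label{parts}
\int_{-1}^1vq''\,dz=\int_{-1}^1v''q\,dz\qquad(v\in C^\infty[-1,1]).
\end{equation}
By \eqref{scal}, $S_g=-\ell+q''/p$. Here $\ell$ is a Killing potential, and by
\eqref{parts} $q''/p$ is orthogonal to affine functions of $z$ on each fibre.
Let $f$ be any bounded Killing potential. To see that $f\perp q''/p$ we may
average $f$ over the circle. Then $X=I\nabla f$ is holomorphic and commutes with
$K$, so it is $\CC^*$-invariant. Therefore $\partial f/\partial z=\theta(X)$ is
constant on each fibre, and $f$ is affine there, as required. Finally, $q''=0$
only if $q=0$.
\end{proof}

The proof shows that $S_g^\perp$ is the same for every space of Killing
potentials containing $1$ and $z$. The function $\Te_\Om=F_\Om/p$ satisfies the
boundary conditions of $\cA(\ka)$, so we conclude:
\begin{equation}\label{exist}
\Om\text{ contains an extremal metric}\iff F_\Om>0\text{ on }(-1,1).
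\end{equation}

\section{Existence of conical extremal metrics}

\begin{proof}[Proof of Theorem~\ref{angle}]
By linearity $F_\Om=F_0+\ka G$, where $F_0$ solves the problem in
Definition~\ref{poly} with $\ka=0$, and $G$ solves it with $R=0$ and $\ka=1$. Up
to a positive factor, $G$ is Li's polynomial $G_x$. It vanishes at $\pm1$ and is
positive at nearby points of $(-1,1)$. If $G\le0$ at an interior point, the mean
value theorem shows that $G'$ takes the signs $+,-,+,-$ in this order, and hence
that $G''$ takes the signs $-,+,-$. This is impossible, as $G''/p$ is affine.
So $G>0$ on $(-1,1)$.

At $\pm1$ the zeros of $G$ are simple, while $F_0=F_0'=0$. Thus $-F_0/G$ is
continuous on $[-1,1]$ and vanishes at the ends. Let $\ka_0\ge0$ be its maximum.
For $\ka>0$ we have $F_\Om>0$ on $(-1,1)$ exactly when $\ka>\ka_0$, and
\eqref{exist} applies.
\end{proof}

\section{Estimates}

From now on $C$ denotes positive constants that depend only on $M$ and $\Om$.

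\subsection{The symplectic potential}

The symplectic potential $u$ of $\Te\in\cA(\ka)$ is defined by $u''=1/\Te$ and,
as in \cite{Li}, $u(0)=u'(0)=0$. Then $y=u'(z)$, and the Legendre transform
\[
\varphi(y)=\sup_{|t|<1}\big(yt-u(t)\big)=yz-u(z)
\]
satisfies $\varphi'(y)=z$. Hence $\oo=\sum\oo_i/x_i+dd^c\varphi$. Since
$u\ge0=u(0)$,
\begin{equation}\label{trivial}
0\le\varphi(y)\le|y|.
\end{equation}
A subscript $c$ refers to the reference metric $\Te_c=\ka(1-z^2)$, for which
$u_c'=\frac1{2\ka}\log\frac{1+z}{1-z}$. The boundary conditions make
$(u-u_c)''=(\Te_c-\Te)/(\Te\Te_c)$ smooth on $[-1,1]$.

Join $u_c$ to $u$ by a path $u_t$ of symplectic potentials with $u_t-u_c$ smooth
on $[0,1]\times[-1,1]$, for example the line segment. Differentiating the
Legendre transform at fixed $y$ gives
\begin{equation}\label{dot}
\dot\varphi_t(y)=-\dot u_t(z),\qquad y=u_t'(z).
\end{equation}
The modified $K$-energy and Aubin's functional are
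\[
\mu(\Te)=-\frac1V\int_0^1\!\!\int_M\dot\varphi_t\,S_{g_t}^\perp\,\oo_t^n\,dt,
\qquad
J(\Te)=\frac1V\int_0^1\!\!\int_M\dot\varphi_t\,(\oo_c^n-\oo_t^n)\,dt .
\]
Other normalizations multiply them by positive constants. Formulas \eqref{mu}
and \eqref{J} below show that the path is irrelevant. We say that $\mu$ is
\emph{proper} if $\mu\ge\rho(J)$ on $\cA(\ka)$ for an increasing function $\rho$
with $\rho(t)\to\infty$ as $t\to\infty$.

\subsection{The modified $K$-energy}

By \eqref{push}, \eqref{dot}, Lemma~\ref{perp} and \eqref{parts},
\[
-\frac1V\int_M\dot\varphi_t\,S_{g_t}^\perp\,\oo_t^n
=\frac1\alpha\int_{-1}^1\dot u_t\,q_t''\,dz
=\int\dot u_t''\Big(\Te_\Om-\frac1{u_t''}\Big)d\nu .
\]
Integrating in $t$, we obtain
\begin{equation}\label{mu}
\mu(\Te)=\int\Big(\frac{\Te_\Om}{\Te}+\log\frac{\Te}{\Te_c}\Big)d\nu-C_0,
\qquad C_0=\int\frac{\Te_\Om}{\Te_c}\,d\nu .
\end{equation}

Recall $b$, $\la$ and $N$ from \eqref{defs}. The quotient $\Te_\Om/b$ tends to
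$+\infty$ at $\pm1$, so its minimum $\la$ is attained at an interior point.
Consequently
\begin{equation}\label{sign}
\la>0\iff F_\Om>0\text{ on }(-1,1),\qquad
\la\ge0\iff F_\Om\ge0\text{ on }(-1,1).
\end{equation}
Moreover $\Te_*=\Te_\Om-\la b$ is nonnegative, has a zero in $(-1,1)$, and
satisfies the boundary conditions of $\cA(\ka)$. So
$\Te_\ee=\Te_*+\ee b\in\cA(\ka)$ for every $\ee>0$.

\begin{prop}\label{key}
We have $\mu\ge\la N-C$ on $\cA(\ka)$. Furthermore
$\mu(\Te_\ee)\le\la N(\Te_\ee)+C$ for $0<\ee\le1$, and $N(\Te_\ee)\to\infty$ as
$\ee\downarrow0$.
\end{prop}

\begin{proof}
By \eqref{mu},
\[
\mu(\Te)-\la N(\Te)
=\int\Big(\frac{\Te_*}{\Te}+\log\frac{\Te}{\Te_c}\Big)d\nu-C_0 .
\]
The inequality $t\ge1+\log t$ with $t=\Te_*/\Te$ shows that the integrand is at
least $1+\log(\Te_*/\Te_c)$. This function is integrable, because $\Te_*/\Te_c$
is rational and not identically zero. For $\Te=\Te_\ee$ we have
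$\Te_*\le\Te_\ee\le\Te_1$, so the integrand is at most the bounded function
$1+\log(\Te_1/\Te_c)$. Finally, by monotone convergence
$N(\Te_\ee)\to\int b/\Te_*\,d\nu$, which is infinite because the smooth function
$\Te_*$ has an interior zero.
\end{proof}

\subsection{The $J$ functional}

\begin{lem}\label{JN}
We have $C^{-1}N-C\le J\le CN+C$ on $\cA(\ka)$.
\end{lem}

\begin{proof}
By \eqref{push} and \eqref{dot},
\begin{equation}\label{J}
J(\Te)=\int(\varphi-\varphi_c)\big(u_c'(z)\big)\,d\nu+\int(u-u_c)\,d\nu .
\end{equation}
By \eqref{trivial} the first term is at most $\int|u_c'|\,d\nu<\infty$ in
absolute value. Hence $|J-\int u\,d\nu|\le C$. Taylor's formula at $0$ and
Fubini's theorem give
\[
\int_{-1}^1u\,dz=\frac12\int_{-1}^1\frac{(1-|z|)^2}{\Te}\,dz .
\]
The lemma follows, since $u\ge0$, $\frac14b\le(1-|z|)^2\le b$, and $p$ lies
between two positive constants.
\end{proof}

\begin{rem}
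Properness is often defined using the infimum of $J$ over a $\CC^*$-orbit,
instead of the normalization $u'(0)=0$. This gives the same notion, since the
lower bound in Lemma~\ref{JN} holds on the whole orbit. Indeed, the orbit
consists of the potentials $w=u+az+a'$, and we may choose $a'$ so that
$\inf w=0$. The Legendre transform of $w$ is then at most $|y|$ in absolute
value, so $J\ge\int w\,d\nu-C$ by \eqref{J}. On the other hand,
$\alpha N=\int(pb)''w\,dz\le C\int w\,d\nu$.
\end{rem}

\section{Proof of main results}

\subsection{Proof of Theorem~\ref{main}}

The equivalence of (1) and (2) is \eqref{exist}, and by \eqref{sign} condition
(2) means $\la>0$. If $\la>0$, Proposition~\ref{key} and Lemma~\ref{JN} give
$\mu\ge\delta J-C$ with $\delta>0$. If $\la\le0$, they give $\mu(\Te_\ee)\le C$
and $J(\Te_\ee)\to\infty$ as $\ee\downarrow0$, so $\mu$ is not proper. \qed

\subsection{Proof of Theorem~\ref{semi}}

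By \eqref{sign}, condition (2) means $\la\ge0$. If $\la\ge0$,
Proposition~\ref{key} gives $\mu\ge-C$. If $\la<0$, it gives
$\mu(\Te_\ee)\to-\infty$. So (1) and (2) are equivalent.

By Lemma~\ref{perp}, the modified Calabi energy is
\[
\Ca(\Te)=\frac1V\int_M(S_g^\perp)^2\,\oo^n=\int\Big(\frac{q''}p\Big)^2d\nu .
\]
If $F_\Om\ge0$, then $\Te_\Om+\ee b\in\cA(\ka)$ has $q=-\ee pb$, so its energy is
$O(\ee^2)$. Conversely, for every $\Te\in\cA(\ka)$ and $z\in(-1,1)$,
\[
F_\Om(z)\ge q(z)=\int_{-1}^z(z-t)\,q''(t)\,dt
\ge-2\alpha\int\frac{|q''|}p\,d\nu\ge-2\alpha\sqrt{\Ca(\Te)} .
\]
So (2) and (3) are equivalent.

Suppose finally that $F_\Om\ge0$ has roots $z_1<\dots<z_m$ in $(-1,1)$, and put
$z_0=-1$ and $z_{m+1}=1$. On each region $\{z_j<z<z_{j+1}\}$, formula
\eqref{metric} with $\Te=\Te_\Om$ defines a K\"ahler metric, the fibre coordinate
$y$ being a primitive of $1/\Te_\Om$. By the local formula \eqref{scal} its
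scalar curvature is $-\ell$, so it is extremal. On either side of an interior
root $z_j$ we have $\Te_\Om=s^{2k}h(s)$, where $s=|z-z_j|$, $k\ge1$, and $h$ is
smooth and positive up to $s=0$. The fibre metric is therefore
\[
\frac{ds^2}{h(s)\,s^{2k}}+h(s)\,s^{2k}\,\theta^2 .
\]
This is by definition a generalized cusp \cite{Li}. For $k=1$ the substitution
$s=e^{-r}$ shows that it is an ordinary cusp. \qed

\end{document}
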